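\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\one{\mathbf{1}}

\title{The B\'ar\'any--F\"uredi constant for empty simplices\\ is exponential in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{empty simplex} of a point set in general position in $\RR^d$ is a simplex that is spanned by $d+1$ of the points and has none of the points in its interior.
B\'ar\'any and F\"uredi (1987) showed that there is a number $\gamma_d$ such that, for every $n$, some set of $n$ points in $\RR^d$ has at most $\gamma_d\binom nd$ empty simplices.
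In high dimensions, the known constructions are uniform samples from convex bodies, and they cannot give a constant smaller than $(cd)^{d/2}$.

We prove that the smallest admissible constant is only exponential:
$2^{d-o(d)}\le\gamma_d\le 4.6^d$.
The upper bound is attained by random points on a half-sphere.
The lower bound comes from sets of exponential size.
For arbitrarily large $n$, we prove an exponential lower bound for samples from every rotationally symmetric density.
We also show that the corresponding constant for holes with $d+j$ vertices is exponential in $d$ for every fixed $j$, and we construct sets in $\RR^3$ with at most $(2.59+o(1))n^3$ empty tetrahedra, which is fewer than any convex body gives.
\end{abstract}

\section{Introduction}

Let $d\ge2$. All point sets in this paper are finite subsets of $\RR^d$ in \emph{general position}, which means that any $d+1$ or fewer of the points are affinely independent.
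Let $k\ge d+1$.
A $k$-element subset $I$ of a point set $S$ is a \emph{$k$-island} if $\conv(I)\cap S=I$.
It is a \emph{$k$-hole} if, in addition, all its points are vertices of $\conv(I)$.
The $(d+1)$-holes are called \emph{empty simplices}.
We write $h_{d,k}(n)$ for the least number of $k$-holes in a set of $n$ points in $\RR^d$.

Questions about holes go back to Erd\H{o}s~\cite{Erdos}.
Large planar sets always have $6$-holes~\cite{Gerken,Nicolas}, but Horton's sets have no $7$-holes~\cite{Horton}, and Valtr~\cite{Valtr92} found analogous sets in every dimension.
Perturbed grids built from Horton's sets also give the bound $h_{2,3}(n)\le(1.6196+o(1))n^2$ of B\'ar\'any and Valtr~\cite{BV}.

Much less is known about the number of holes in higher dimensions. The basic estimates are
\begin{equation}\label{eq-BF}
\binom{n-1}{d}\le h_{d,d+1}(n)\le(2d)^{2d^2}\binom nd ,
\end{equation}
where the lower bound is from~\cite{BF,KM} and the upper bound is due to B\'ar\'any and F\"uredi~\cite{BF}.
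They settle the dependence on $n$ and leave open the dependence on $d$.
To measure the latter, we put
\[
\gamma_{d,k}=\sup_{n\ge k}\frac{h_{d,k}(n)}{\binom nd}
\qquad\text{and}\qquad \gamma_d=\gamma_{d,d+1}.
\]
Thus $\gamma_d$ is the best constant in the theorem of B\'ar\'any and F\"uredi.

For $d\ge3$, the $d$-dimensional Horton sets have $\Omega(n^{d+1})$ empty simplices~\cite{BSV1}.
As far as we know, all previous upper bounds of order $n^d$ in these dimensions use random points from a convex body.
For a probability measure $\mu$ on $\RR^d$ with a density, let $EH^\mu_{d,k}(n)$ be the expected number of $k$-holes among $n$ independent points with distribution $\mu$.
Such points are almost surely in general position, so $h_{d,k}(n)\le EH^\mu_{d,k}(n)$.
If $\mu$ is uniform on a convex body $K$, we write $EH^K_{d,k}(n)$.

Balko, Scheucher, and Valtr~\cite{BSV1} proved $EH^K_{d,d+1}(n)\le2^{d-1}d!\binom nd$, which extends the planar bound of Valtr~\cite{Valtr95}.
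More generally, their estimates give $\gamma_{d,d+j}\le d^{O(dj)}$ for $1\le j\le d$.
Reitzner and Temesvari~\cite{RT} showed that the limit
\[
c(K)=\lim_{n\to\infty}EH^K_{d,d+1}(n)\Big/\binom nd
\]
exists and is largest for the ball, where their formula gives $(2\pi d)^{d/2}d^{O(1)}$.

Other convex bodies cannot do much better.
Balko, Scheucher, and Valtr~\cite[Theorem~2]{BSV2} proved that $c(K)\ge 2d/((d+1)v)$, where $v$ is the maximum expected volume of a random simplex in a $(d-1)$-dimensional convex body of volume one.
From a result of Meckes, they deduced that $c(K)\ge d^{d/4-o(d)}$.
The second moment of that volume equals $dL^{2(d-1)}/(d-1)!$, where $L$ is the isotropic constant of the body, and $L$ is now known to be bounded by an absolute constant~\cite{KL}.
Consequently,
\begin{equation}\label{eq-bodies}
c(K)=d^{d/2}e^{O(d)}\qquad\text{uniformly over all convex bodies }K\subseteq\RR^d .
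\end{equation}

This raises the question of whether the superexponential factor in~\eqref{eq-bodies} belongs to the extremal problem or only to this particular construction.
We show that it belongs to the construction, and we determine the true order of $\log\gamma_d$.

\section{Our Results}

Let $\mu_d$ be the \emph{Cauchy distribution} on $\RR^d$, whose density is proportional to $(1+|x|^2)^{-(d+1)/2}$.
It is the central projection of the uniform distribution on a $d$-dimensional half-sphere.
Convex hulls of samples from this distribution were studied by B\'ar\'any, Hug, Reitzner, and Schneider~\cite{BHRS} and by Kabluchko, Marynych, Temesvari, and Th\"ale~\cite{KMTT}, among others.
Our main result is that these samples have very few empty simplices.

\begin{theorem}\label{thm:main}
For all integers $d\ge3$ and $n\ge d+1$, we have
\[
h_{d,d+1}(n)\le EH^{\mu_d}_{d,d+1}(n)\le 4.6^d\binom nd .
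\]
\end{theorem}

By~\eqref{eq-bodies}, uniform samples from any convex body exceed the minimum by a factor of at least $(cd)^{d/2}$ for large $n$, where $c>0$ is an absolute constant.

In the other direction, a theorem of Wagner and Welzl~\cite{WW} implies the following bound for arbitrary point sets.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, $k\ge d+1$, and $n$ be integers with
$\max\{k,(d+1)^2\}\le n\le 2^{d-2}/\binom{k}{d+1}$.
Then $h_{d,k}(n)\ge\frac12\binom nk$.
\end{theorem}

Together, the two theorems determine $\gamma_d$ up to the base of the exponential.

\begin{corollary}\label{cor:gamma}
For every integer $d\ge9$, we have
\[
\frac{2^{d-4}}{d+1}\le\gamma_d\le4.6^d .
\]
\end{corollary}

The lower bound in Corollary~\ref{cor:gamma} uses sets of size $2^{d-2}$.
For larger sets, we prove an exponential lower bound within a class of random constructions that contains ours.

\begin{theorem}\label{thm:radial}
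Let $d\ge2$ and let $\mu$ be a probability measure on $\RR^d$ whose density depends only on $|x|$.
Then, for every integer $n\ge2^d$,
\[
EH^\mu_{d,d+1}(n)\ge\frac{2^d}{11(d+1)^3}\binom nd .
\]
\end{theorem}

In particular, $EH^{\mu_d}_{d,d+1}(n)=2^{\Theta(d)}\binom nd$ uniformly in $n\ge2^d$, and no other radial profile gives a subexponential constant.

Larger holes behave in the same way.

\begin{theorem}\label{thm:kholes}
There is an absolute constant $C$ such that, for all integers $d\ge2$, $1\le j\le d$, and $n\ge d+j$, the expected number of $(d+j)$-islands among $n$ independent points with distribution $\mu_d$ is at most $(Cj)^{dj}\binom nd$.
Moreover, for fixed $j$ and $d\to\infty$,
\[
2^{(j-o(1))d}\le\gamma_{d,d+j}\le(Cj)^{dj}.
\]
\end{theorem}

The half-sphere is better than every convex body already in $\RR^3$.
It is shown in~\cite{BSV2} that $\lim_{n\to\infty}n^{-3}EH^K_{3,4}(n)\ge3$ for all $K$.
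The ball gives $12\pi^2/35\approx3.38$, and the experiments in~\cite{BSV2} suggest about $3.096$ for the tetrahedron.

\begin{theorem}\label{thm:three}
We have $h_{3,4}(n)\le EH^{\mu_3}_{3,4}(n)\le(2.59+o(1))\,n^3$.
\end{theorem}

As in~\cite{BF}, our upper bounds reduce to estimating the probability that a random simplex has small measure.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, which also contains the auxiliary results used later.
Theorem~\ref{thm:lower} and Corollary~\ref{cor:gamma} are proved in Section~\ref{sec:lower}.
The proof of Theorem~\ref{thm:radial} in Section~\ref{sec:radial} uses random reflections in the spirit of Wendel~\cite{Wendel}.
Theorems~\ref{thm:kholes} and~\ref{thm:three} are proved in Sections~\ref{sec:kholes} and~\ref{sec:three}.
The last proof passes to degenerate simplices by a Blaschke--Petkantschin formula, as Reitzner and Temesvari~\cite{RT} do for convex bodies.

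\paragraph{Open problems}
Our upper bounds hold for all $n$.
However, we do not prove an exponential lower bound for \emph{arbitrary} point sets when $n$ tends to infinity with $d$ fixed.

\begin{problem}
Is there a constant $c>1$ such that $\liminf_{n\to\infty}h_{d,d+1}(n)/\binom nd\ge c^d$ for every $d\ge2$?
\end{problem}

It would also be interesting to know whether $\gamma_d^{1/d}$ converges and, if so, to which number in $[2,4.6]$.
We have not tried to optimize the upper endpoint.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first describe the idea.
A random simplex in a convex body typically occupies only a $d^{-d/2}e^{O(d)}$ fraction of the body, and this is the source of~\eqref{eq-bodies}.
A random simplex on the half-sphere typically occupies a fraction $e^{-O(d)}$.
Most empty simplices are nearly flat, so we need this gain to persist far into the lower tail.
To show that it does, we bound the measure of a simplex from below by a product of two \emph{independent} factors.
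One of them is a determinant of unit vectors, whose lower tail is easy to compute.
For the other one we only need the expectation of its reciprocal.

We begin with the reduction to a tail estimate.
Let $\mu$ be a probability measure on $\RR^d$ with a density, let $n\ge k=d+j$ with $j\ge1$, and let $M$ be the $\mu$-measure of the convex hull of $k$ independent points with distribution $\mu$.
The expected number of $k$-islands among $n$ such points equals
\begin{equation}\label{eq-count}
\binom nk\,\EE\big[(1-M)^{n-k}\big]=\binom nk\Pr[M\le U].
\end{equation}
Here $U$ is the minimum of $n-k$ independent uniform numbers from $[0,1]$, it is independent of $M$, and $U=1$ if $n=k$.

\begin{lemma}\label{lem-count}
If $\Pr[M\le\varepsilon]\le A\varepsilon^j$ for all $\varepsilon\in(0,1]$, then the expected number of $k$-islands is at most $A\binom nd/\binom kd$.
\end{lemma}
\begin{proof}
We have $\Pr[M\le U]\le A\,\EE[U^j]=A/\binom{n-d}{j}$.
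The claim follows from~\eqref{eq-count} and the identity $\binom nk\binom kd=\binom nd\binom{n-d}j$.
\end{proof}

Let $\chi_r$ denote the length of a standard Gaussian vector in $\RR^r$.
For $r\ge2$ and $\theta<1$, direct integration gives
\begin{equation}\label{eq-chi}
b_r:=\EE[\chi_r^{-1}]=\frac{\Gamma(\frac{r-1}2)}{\sqrt2\,\Gamma(\frac r2)}
\qquad\text{and}\qquad
\EE\big[\chi_r^{-1}e^{\theta\chi_r^2/2}\big]=(1-\theta)^{-(r-1)/2}\,b_r .
\end{equation}
By Gram--Schmidt orthogonalization, the volume of the parallelepiped spanned by $l\le r$ independent standard Gaussian vectors in $\RR^r$ is distributed as a product $\chi_r\chi_{r-1}\cdots\chi_{r-l+1}$ of independent factors.

\begin{lemma}\label{lem-det}
Let $r\ge3$ and let $w_1,\dots,w_r$ be independent uniform unit vectors in $\RR^r$.
Let $V$ be the volume of the parallelepiped spanned by $w_1,\dots,w_{r-1}$.
Then $\EE[1/V]=b_2b_3\cdots b_r/b_r^{r-1}$ and, for every $t>0$,
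\[
\Pr\big[|\det(w_1,\dots,w_r)|\le t\big]\le\phi_r t,
\qquad\text{where}\quad
\phi_r=\frac{2^{1-r/2}}{\Gamma(r/2)\,b_r^{\,r}} .
\]
\end{lemma}
\begin{proof}
Multiplying each $w_i$ by an independent copy of $\chi_r$ produces standard Gaussian vectors.
Hence $\EE[1/V]\cdot b_r^{r-1}=b_2\cdots b_r$, and this product telescopes to $2^{-(r-1)/2}\sqrt\pi/\Gamma(r/2)$.

We have $|\det(w_1,\dots,w_r)|=Vs$, where $s$ is the distance of $w_r$ from the span of the other vectors.
The variable $s$ is independent of $V$, and its density on $[0,1]$ is proportional to $(1-s^2)^{(r-3)/2}$.
As $r\ge3$, this density is largest at $0$, where it equals $\sqrt{2/\pi}/b_r$.
Therefore $\Pr[Vs\le t]\le t\,\EE[1/V]\sqrt{2/\pi}/b_r=\phi_rt$.
\end{proof}

From now on, we set $m=d+1$ and use the following description of $\mu_d$.
For $x\in\RR^m$ with $x_m\ne0$, let $\bar x=\sgn(x_m)\,x$ and $[x]=(x_1,\dots,x_d)/x_m$.
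If $g$ is a standard Gaussian vector in $\RR^m$, then $[\bar g]$ has distribution $\mu_d$.
The density of $\bar g$ on the half-space $\{x_m>0\}$ is twice the standard Gaussian density.
The map $x\mapsto[x]$ takes positive hulls in this half-space to convex hulls.
So if $X$ is an invertible $m\times m$ matrix whose columns lie in this half-space, then the simplex spanned by the images of the columns has $\mu_d$-measure
\begin{equation}\label{eq-mass}
M(X)=\frac{2\,|\det X|}{(2\pi)^{m/2}}\int_{[0,\infty)^m}e^{-|Xt|^2/2}\,{\rm d}t .
\end{equation}

Let $\one\in\RR^m$ be the all-ones vector and let $\|X\|_F$ be the Frobenius norm of $X$.

\begin{lemma}\label{lem-mass}
Let $W=\|X\|_F^2+|X\one|^2$. For every $a>0$, we have
\[
M(X)\ge\frac{2(ea)^m}{(2\pi)^{m/2}}\,|\det X|\,e^{-a^2W/2}.
\]
\end{lemma}
\begin{proof}
Let $t$ be a random vector with independent exponential coordinates of mean $a$.
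The integral in~\eqref{eq-mass} equals
\[
a^m\,\EE\exp\Big(\frac1a\sum_{i=1}^mt_i-\frac12|Xt|^2\Big).
\]
We have $\EE[t_i]=a$ and $\EE[tt^T]=a^2(I+\one\one^T)$, so $\EE|Xt|^2=a^2W$.
Jensen's inequality finishes the proof.
\end{proof}

We now prove Theorem~\ref{thm:main}.
Let the columns of $X$ be independent copies of $\bar g$.
Let $y$ be the last row of $X$ and let $X'$ consist of the first $d$ rows.
Then $X'$ has independent standard Gaussian entries and is independent of $y$, and $|y|$ is distributed as $\chi_m$.

Given $y$, choose an orthonormal basis $e_0,\dots,e_d$ of $\RR^m$ with $e_0=y/|y|$ and $\one=\alpha e_0+\beta e_1$ for some reals $\alpha,\beta$.
Note that $\alpha^2+\beta^2=m$.
The vectors $g_i=X'e_i$, for $i=0,\dots,d$, are independent standard Gaussian vectors in $\RR^d$, and they are independent of $y$.
In the new basis, the last row of $X$ is $(|y|,0,\dots,0)$. Hence
\[
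|\det X|=D\cdot|y|\,|g_1|\cdots|g_d|,
\qquad\text{where}\quad
D=\left|\det\left(\frac{g_1}{|g_1|},\dots,\frac{g_d}{|g_d|}\right)\right|,
\]
and
\begin{equation}\label{eq-W}
W=(1+\alpha^2)|y|^2+\big(|g_0|^2+|g_1|^2+|\alpha g_0+\beta g_1|^2\big)+\sum_{i=2}^d|g_i|^2 .
\end{equation}

The key point is that $D$ is independent of $(y,g_0,g_1,|g_2|,\dots,|g_d|)$.
Indeed, given these variables, the directions of $g_2,\dots,g_d$ are independent and uniform, and by rotational symmetry the distribution of $D$ does not depend on the direction of $g_1$.
The same variables determine $W$.
So Lemma~\ref{lem-mass} and Lemma~\ref{lem-det} with $r=d$ give $\Pr[M(X)\le\varepsilon]\le A\varepsilon$ for every $\varepsilon>0$, where
\begin{equation}\label{eq-A}
A=\phi_d\,\frac{(2\pi)^{m/2}}{2(ea)^m}\;
\EE\left[\frac{e^{a^2W/2}}{|y|\,|g_1|\cdots|g_d|}\right].
\end{equation}

We choose $a^2=\frac1{4(m+1)}$ and estimate the contributions of the three terms in~\eqref{eq-W} to this expectation.
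\begin{itemize}
\item By~\eqref{eq-chi}, each of the vectors $g_2,\dots,g_d$ contributes a factor $(1-a^2)^{-(d-1)/2}b_d$.

\item Fix $y$.
The middle term of~\eqref{eq-W} is a sum of $d$ copies of a quadratic form in two variables, and this form has eigenvalues $1$ and $m+1$.
The expectation of the corresponding exponential factor is therefore $\big(\frac34(1-a^2)\big)^{-d/2}$.
If we reweight the distribution of $(g_0,g_1)$ by this factor and normalize, then the coordinates of $g_1$ become independent centered Gaussian variables with a common variance of at least $1$.
Thus $g_0$ and $g_1$ together contribute at most $\big(\frac34(1-a^2)\big)^{-d/2}b_d$, whatever the value of $y$.

\item We have $a^2(1+\alpha^2)\le\frac14$. By~\eqref{eq-chi}, the vector $y$ contributes at most $(\frac43)^{d/2}b_m$.
\end{itemize}
Since $(1-a^2)^{-1}=1+\frac1{4d+7}\le e^{1/(4d)}$, the expectation in~\eqref{eq-A} is at most
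\[
\left(\tfrac43\right)^d(1-a^2)^{-(d^2-d+1)/2}\,b_d^{\,d}\,b_m
\le\left(\tfrac43e^{1/8}\right)^d b_d^{\,d}\,b_m .
\]
Moreover, $\phi_d\,b_d^{\,d}\,b_m=2^{1-m/2}/\Gamma(m/2)$. It follows that
\[
A\le\frac{\pi^{m/2}}{\Gamma(m/2)\,(ea)^m}\left(\tfrac43e^{1/8}\right)^d .
\]
We now use Stirling's bound $\Gamma(m/2)\ge\sqrt{4\pi/m}\,\big(\frac m{2e}\big)^{m/2}$ and the inequality $a^{-m}\le\sqrt e\,(4m)^{m/2}$, and we obtain
\[
A\le\sqrt{\frac{em}{4\pi}}\left(\frac{8\pi}e\right)^{m/2}\left(\tfrac43e^{1/8}\right)^d
=\sqrt{2m}\left(\frac43e^{1/8}\sqrt{\frac{8\pi}e}\right)^d .
\]
The base on the right side equals $4.594\ldots$.
By Lemma~\ref{lem-count} with $j=1$,
\[
EH^{\mu_d}_{d,d+1}(n)\le\frac Am\binom nd\le4.6^d\binom nd ,
\]
which proves Theorem~\ref{thm:main}.
\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We use the following case of the continuous Upper Bound Theorem.

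\begin{theorem}[\cite{WW}]\label{thm:WW}
Let $\nu$ be an absolutely continuous probability measure on $\RR^d$ and let $p\in\RR^d$.
The convex hull of $d+1$ independent points with distribution $\nu$ contains $p$ with probability at most $2^{-d}$.
\end{theorem}

Let $S$ be a set of $n$ points in $\RR^d$ and let $p\in S$.
Let $q$ be the fraction of the $(d+1)$-element subsets of $S\setminus\{p\}$ whose convex hull contains $p$.
By general position, $p$ is an interior point of each such hull.
So we can replace the points of $S\setminus\{p\}$ by small disjoint congruent balls such that these containments persist when the vertices move within their balls.
Let $\nu$ be the uniform measure on the union of the balls.
Then $d+1$ independent points with distribution $\nu$ lie in distinct balls with probability at least $1-\binom{d+1}2/(n-1)\ge\frac12$, where we used $n\ge(d+1)^2$.
Theorem~\ref{thm:WW} gives $q/2\le2^{-d}$.

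Summing over $p\in S$, we see that the fraction of non-empty simplices among all simplices spanned by $S$ is at most $2^{1-d}n$.
If a $k$-element subset of $S$ is not a hole, then its convex hull has a point of $S$ in its interior.
By Carath\'eodory's theorem, the subset then contains the vertices of a non-empty simplex.
Hence the fraction of $k$-element subsets that are not holes is at most $\binom k{d+1}2^{1-d}n\le\frac12$.
This proves Theorem~\ref{thm:lower}.
\qed

\begin{proof}[Proof of Corollary~\ref{cor:gamma}]
The upper bound is Theorem~\ref{thm:main}.
For $d\ge9$, the number $n=2^{d-2}$ is at least $(d+1)^2$.
Theorem~\ref{thm:lower} with $k=d+1$ then gives
\[
\gamma_d\ge\frac{\binom n{d+1}}{2\binom nd}=\frac{2^{d-2}-d}{2(d+1)}\ge\frac{2^{d-4}}{d+1}. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:radial}}\label{sec:radial}

Let $f$ be the density of $\mu$ and let $x_0,x_1,\dots,x_d$ be independent points with distribution $\mu$.
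Let $F=\conv(\{x_1,\dots,x_d\})$, let $H$ be the hyperplane spanned by $F$, and set $p=d(d+1)2^{-d}$.
We first show that $F$ is unlikely to cover any prescribed point of $H$.

\begin{lemma}\label{lem-cover}
For almost every $H$ and every $w\in H$, the conditional probability, given $H$, that $w$ lies in the relative interior of $F$ is at most $p$.
\end{lemma}
\begin{proof}
By the affine Blaschke--Petkantschin formula~\cite[Theorem~7.2.7]{SW}, the conditional density of $(x_1,\dots,x_d)$ on $H^d$ is proportional to
\[
\operatorname{vol}_{d-1}(F)\,f(x_1)\cdots f(x_d).
\]
Let $o$ be the point of $H$ closest to the origin.
The restriction of $f$ to $H$ is symmetric about $o$.
We condition further on the unordered pairs $\{x_i-o,\,o-x_i\}=\{v_i,-v_i\}$.
Then $x_i=o+\sigma_iv_i$, where only the sign vector $\sigma\in\{-1,1\}^d$ remains random.

The probability of $\sigma$ is proportional to the volume of $F$.
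In orthonormal coordinates on $H-o$, this volume is proportional to
\[
\left|\det\begin{pmatrix}1&\cdots&1\\ \sigma_1v_1&\cdots&\sigma_dv_d\end{pmatrix}\right|
=\left|\det\begin{pmatrix}\sigma_1&\cdots&\sigma_d\\ v_1&\cdots&v_d\end{pmatrix}\right|
=\Big|\sum_{i=1}^dc_i\sigma_i\Big|,
\]
where the cofactors $c_i$ do not depend on $\sigma$.
The last expression is at most $d\max_i|c_i|$, and its average over all sign vectors is at least $\max_i|c_i|$.
So each sign vector has probability at most $d\,2^{-d}$.

The vectors $v_1,\dots,v_d$ almost surely span the $(d-1)$-dimensional space $H-o$.
Hence the solutions $t\in\RR^d$ of $\sum_it_iv_i=w-o$ form a line.
If $w$ lies in the relative interior of $F$, then this line meets the open orthant with sign vector $\sigma$.
Each coordinate changes its sign at most once along a line, so the line meets at most $d+1$ open orthants.
The lemma follows.
\end{proof}

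Let $\varepsilon=1/(n-d)$ and $\eta=\varepsilon/(2p)$.
Since $n\ge2^d$, we have $\varepsilon\le2^{1-d}<p$, and thus $\eta<\frac12$.
One of the two half-spaces bounded by $H$ has measure at least $\frac12$.
So there is a closed slab $T=T(H)$, bounded by $H$ and a parallel hyperplane, with $\mu(T)=\eta$.

Let $\Delta=\conv(F\cup\{x_0\})$ and $M=\mu(\Delta)$.
We condition on $H$ and $x_0$, and we suppose that $x_0\in T$.
Then $\Delta\subseteq T$.
A point $z\in T$ can be an interior point of $\Delta$ only if the ray from $x_0$ through $z$ meets $H$ in the relative interior of $F$.
As $x_0$ is independent of $F$, Lemma~\ref{lem-cover} bounds the probability of this event by $p$.
Integrating over $z\in T$ gives $\EE[M\mid H,x_0]\le p\eta=\varepsilon/2$.
By Markov's inequality, $M\le\varepsilon$ with conditional probability at least $\frac12$.

The event $x_0\in T$ has probability $\eta$, so $\Pr[M\le\varepsilon]\ge\eta/2=\varepsilon/(4p)$.
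We also have $(1-\varepsilon)^{n-d-1}\ge1/e$.
Therefore~\eqref{eq-count} yields
\[
EH^\mu_{d,d+1}(n)\ge\binom n{d+1}\frac{\varepsilon}{4ep}
=\frac{2^d}{4e\,d(d+1)^2}\binom nd .
\]
Since $4e<11$, this proves Theorem~\ref{thm:radial}.
\qed

\section{Proof of Theorem~\ref{thm:kholes}}\label{sec:kholes}

Let $k=d+j\le2d$, and let $C_1,C_2,\dots$ denote absolute constants.
Let $X$ be an $m\times k$ matrix whose columns are independent copies of $\bar g$, and let $M$ be the $\mu_d$-measure of the convex hull of the corresponding $k$ points.
We write $\|X\|$ for the operator norm of $X$.

For every $m\times m$ submatrix $Y$ of $X$, formula~\eqref{eq-mass} and the inequality $|Yt|\le\|X\|\,|t|$ give
\[
M\ge M(Y)\ge2\,|\det Y|\,(2\|X\|)^{-m}.
\]
There are $\binom km\le4^d$ such submatrices.
By the Cauchy--Binet formula, one of them satisfies $|\det Y|\ge2^{-d}\sqrt{\det(XX^T)}$. Hence
\begin{equation}\label{eq-kmass}
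M\ge(4\|X\|)^{-m}\sqrt{\det(XX^T)} .
\end{equation}
The right side does not change when columns of $X$ are multiplied by $-1$.
To study its distribution, we may therefore assume that all entries of $X$ are independent standard Gaussian variables.

Let $V$ be the volume of the parallelepiped spanned by the first $d$ rows of $X$, and let $\xi$ be the distance of the last row from their span.
Then $\sqrt{\det(XX^T)}=V\xi$.
Let $X_0$ be obtained from $X$ by projecting the last row orthogonally to this span.
The variable $\xi$ is independent of $X_0$ and is distributed as $\chi_j$, so $\Pr[\xi\le t]\le t^j$ for all $t>0$.
We also have $\|X_0\|\le\|X\|\le\|X_0\|+\xi$.
Define
\[
Z=\frac{(4\|X\|+4)^m}V\qquad\text{and}\qquad Z_0=\frac{(4\|X_0\|+4)^m}V ,
\]
and note that $Z_0\le Z$ and that $Z_0$ is determined by $X_0$.

Suppose that the right side of~\eqref{eq-kmass} is at most $\varepsilon$.
If $\xi\ge1$, then $\varepsilon Z\ge1$.
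If $\xi<1$, then $\xi\le\varepsilon Z_0$.
Each of these two conclusions has probability at most $\varepsilon^j\,\EE[Z^j]$.
Thus
\begin{equation}\label{eq-ktail}
\Pr[M\le\varepsilon]\le2\,\EE[Z^j]\,\varepsilon^j .
\end{equation}

It remains to estimate $\EE[Z^j]$.
We write $\|\cdot\|_r$ for the $L^r$-norm of a random variable.
H\"older's inequality gives
\[
\|Z\|_j\le\big\|\,4\|X\|+4\,\big\|_{mj(2j+1)}^{\,m}\cdot\|1/V\|_{j+1/2}.
\]
For a Gaussian matrix, $\Pr[\|X\|\ge\sqrt m+\sqrt k+t]\le e^{-t^2/2}$ for all $t\ge0$; see~\cite[Theorem~II.13]{DS}.
So the $L^r$-norm of $\|X\|$ is at most $C_1(\sqrt d+\sqrt r)$, and the first factor is at most $(C_2\,j\sqrt d)^m$.

The variable $V$ is distributed as a product $\chi_{j+1}\cdots\chi_k$ of independent factors.
For $s<i$, we have $\EE[\chi_i^{-s}]=2^{-s/2}\,\Gamma(\frac{i-s}2)/\Gamma(\frac i2)$.
Taking $s=i-\frac12$ and using Stirling's bound, we get
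\[
\|1/\chi_i\|_{j+1/2}\le\|1/\chi_i\|_{i-1/2}\le C_3/\sqrt i
\qquad\text{for every }i\ge j+1 .
\]
Hence the second factor is at most $C_3^d/\sqrt{d!}\le C_4^d\,d^{-d/2}$.
Since $m=d+1$ and $j\le d$, we obtain $\|Z\|_j\le(C_5\,j)^d$.
By~\eqref{eq-ktail} and Lemma~\ref{lem-count}, the expected number of $k$-islands is at most $(Cj)^{dj}\binom nd$.
Every hole is an island, so $\gamma_{d,d+j}\le(Cj)^{dj}$.

Finally, let $j$ be fixed and let $n=\lfloor2^{d-2}/\binom k{d+1}\rfloor$.
Since $\binom k{d+1}\le k^{j-1}$, we have $n=2^{d-o(d)}$.
For large $d$, Theorem~\ref{thm:lower} applies and gives
\[
\gamma_{d,d+j}\ge\frac{\binom nk}{2\binom nd}=\frac{\binom{n-d}j}{2\binom kj}=2^{(j-o(1))d}.
\]
This completes the proof of Theorem~\ref{thm:kholes}.
\qed

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

Let $w_1,\dots,w_4$ be independent uniform unit vectors in $\RR^4$.
Let $X$ be the matrix with columns $u_i=\bar w_i$, and let $M=M(X)$.
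In~\eqref{eq-mass}, we substitute $t=r\lambda$, where $r>0$ and $\lambda$ ranges over the standard simplex $\{\lambda\in[0,\infty)^4:\sum_i\lambda_i=1\}$.
Writing $\EE_\lambda$ for the average over this simplex and using Jensen's inequality, we obtain
\[
M=\frac{|\det X|}{6\pi^2}\,\EE_\lambda\big[|X\lambda|^{-4}\big]\ge\frac{|\det X|}{6\pi^2Q^2},
\qquad\text{where}\quad Q=\EE_\lambda\big[|X\lambda|^2\big]\le1 .
\]
Since $\EE_\lambda[\lambda\lambda^T]=(I+\one\one^T)/20$, we have
\[
Q=\frac25+\frac T{10},\qquad\text{where}\quad T=\sum_{1\le i<l\le4}\langle u_i,u_l\rangle .
\]

Let $L$ be the span of $w_1,w_2,w_3$ and let $V$ be the volume of the parallelepiped spanned by these vectors.
Let $s$ be the distance of $w_4$ from $L$, and let $w'$ be the normalized projection of $w_4$ to $L$.
Given $w_1,w_2,w_3$, the vector $w'$ is uniform on the unit sphere of $L$.
The variable $s$ is independent of $w_1,w_2,w_3,w'$, and its density is at most $4/\pi$.
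Let $Q_0$ be the value of $Q$ when $w_4$ is replaced by $w'$.
For almost all $w_1,w_2,w_3,w'$, we have $Q\to Q_0$ as $s\to0$.

The event $M\le\varepsilon$ implies $s\le6\pi^2\varepsilon Q^2/V\le6\pi^2\varepsilon/V$.
Therefore the quantity
\[
\varepsilon^{-1}\Pr[M\le\varepsilon\mid w_1,w_2,w_3,w']
\]
is always at most $24\pi/V$, and its upper limit as $\varepsilon\to0$ is at most $24\pi Q_0^2/V$.
By Lemma~\ref{lem-det} with $r=4$, we have $\EE[1/V]=8/\pi$.
The reverse Fatou lemma now gives
\begin{equation}\label{eq-three}
\limsup_{\varepsilon\to0}\frac{\Pr[M\le\varepsilon]}\varepsilon
\le24\pi\,\EE\big[Q_0^2/V\big]=192\,\widetilde\EE\big[Q_0^2\big],
\end{equation}
where $\widetilde\EE$ refers to the probability measure obtained by reweighting with $\pi/(8V)$.

By the linear Blaschke--Petkantschin formula~\cite[Theorem~7.2.1]{SW}, the original conditional density of $(w_1,w_2,w_3)$ on the unit sphere of $L$ is proportional to $V$.
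So after the reweighting, and given $L$, the four vectors $w_1,w_2,w_3,w'$ are independent and uniform on this sphere.
Thus $\widetilde\EE[Q_0^2]$ is the second moment of $\frac25+\frac T{10}$ when $u_1,\dots,u_4$ are independent and uniform on a half of the unit sphere in $\RR^3$.

For such vectors, $|\EE[u_1]|=\frac12$ and $\EE[u_1u_1^T]=I/3$.
Writing $t_{il}=\langle u_i,u_l\rangle$, we get
\[
\EE[t_{12}]=\frac14,\qquad \EE[t_{12}^2]=\frac13,\qquad
\EE[t_{12}t_{13}]=\frac1{12},\qquad \EE[t_{12}t_{34}]=\frac1{16}.
\]
Hence $\EE[T]=\frac32$ and $\EE[T^2]=\frac63+\frac{24}{12}+\frac6{16}=\frac{35}8$, and so
\[
\widetilde\EE\big[Q_0^2\big]=\frac4{25}+\frac2{25}\cdot\frac32+\frac1{100}\cdot\frac{35}8=\frac{259}{800}.
\]
The right side of~\eqref{eq-three} is therefore $62.16$.

Let $A>62.16$.
There is an $\varepsilon_0\in(0,1)$ such that $\Pr[M\le\varepsilon]\le A\varepsilon$ for all $\varepsilon\le\varepsilon_0$.
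By~\eqref{eq-count},
\[
EH^{\mu_3}_{3,4}(n)\le\binom n4\left(\frac A{n-3}+(1-\varepsilon_0)^{n-4}\right)=\left(\frac A{24}+o(1)\right)n^3 .
\]
Since $62.16/24=2.59$, Theorem~\ref{thm:three} follows.
\qed

\end{document}
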